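\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cone}[1]{\langle #1\rangle}

\title{PBW Bases and Quantized Algebras of Functions\\ for Arbitrary Bicharacters and Convex Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
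For a finite-dimensional simple Lie algebra $\g$, Kuniba, Okado and Yamada identified the transition matrix of two PBW bases of $U_q^+(\g)$ with an intertwiner of irreducible modules over the quantized algebra of functions. We prove this identity for the Nichols algebra of an arbitrary bicharacter, over an arbitrary field, and for any two convex orders of its roots. This covers quantum superalgebras with any Dynkin diagram, small quantum groups, and the whole of $U_q^+(\g)$ for a symmetrizable Kac--Moody algebra, imaginary roots included. In general the product of functions has to be twisted. The twist can be removed in the previously known cases and for $\mathfrak{osp}(2m+1|2n)$, but not for $\mathfrak{gl}(1|1)$.
\end{abstract}

\noindent\emph{Key words:} PBW bases; quantized algebra of functions; quantum superalgebra; Nichols algebra; tetrahedron equation

\section{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra. A reduced word $\mathbf i$ of the longest element of its Weyl group determines a PBW basis $\{E^A_{\mathbf i}\}$ of $U_q^+(\g)$ \cite{Lus}. It also determines a tensor product of $q$-oscillator Fock spaces, with a basis $\{|A\rangle\}$ indexed by the same tuples, on which the quantized algebra of functions $A_q(\g)$ acts irreducibly \cite{So}. A second reduced word $\mathbf j$ gives another basis and an isomorphic module. Write
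\[
E^A_{\mathbf i}=\sum_B\gamma^A_BE^B_{\mathbf j},\qquad
\Phi|A\rangle=\sum_B\Phi^A_B|B\rangle ,
\]
where $\Phi$ is the intertwiner that preserves the vacuum. Kuniba, Okado and Yamada \cite{KOY}, extending Sergeev's result for $A_2$ \cite{Se1}, proved that in a suitable normalization
\begin{equation}\label{main}
\gamma=\Phi .
\end{equation}
Uniform proofs were found by Saito \cite{Sa} and Tanisaki \cite{Ta}. Tanisaki extended \eqref{main} to every Weyl group element of a symmetrizable Kac--Moody algebra, and he proved the conjecture of \cite{KOY} on multiplication operators.

These results depend on the Weyl group, which limits them in two ways. In infinite type, a Weyl group element sees only finitely many real roots, so the PBW bases of $U_q^+(\g)$ itself \cite{Be,MT} are out of reach. For superalgebras, odd reflections do not belong to the Weyl group. Yoneyama \cite{Yo} obtained the 3D $L$ operator of \cite{BS}, and solutions of the 3D reflection equation, as transition matrices for superalgebras of types $A$ and $B$. He pointed out that neither \eqref{main} nor the underlying theory of irreducible modules was available there.

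In this paper we remove both restrictions. Let $\chi$ be any bicharacter of $\Z^I$ with values in any field, let $U^+$ be its Nichols algebra, and let $U$ be the corresponding double. No finiteness of the root system is assumed, and no reflection need exist. A \emph{cut} is a set of positive roots whose cone meets the cone of the other positive roots only in $0$. For two cuts $X\subset Y$ we put a twisted product on the matrix coefficients of $U$ and obtain an algebra $\A_{X,Y}$. The only hypothesis is that no Chevalley generator acts by zero on all the modules used. Our main result (Theorem~\ref{th:main}) is the following.
\begin{quote}
\emph{For every convex order on $Y\setminus X$, the ordered tensor product of the fundamental representations is an irreducible $\A_{X,Y}$-module. Any two convex orders give isomorphic modules, and the normalized intertwiner is the transition matrix of the two PBW bases.}
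\end{quote}
When $X=\varnothing$ and $Y$ consists of all positive roots, these are bases of the whole of $U^+$.

If $\g$ is a Kac--Moody algebra and $Y$ is the inversion set of a Weyl group element, then $\A_{\varnothing,Y}\simeq A_q(\g)$, and we recover \eqref{main} in the cases of \cite{KOY,Ta}. For $\mathfrak{osp}(2m+1|2n)$ the full tensor products are again modules over the ordinary $RTT$ algebra. For $\mathfrak{gl}(m|n)$ the twist means that rows and columns of the matrix $T$ may have different parity sequences. Some such change is necessary, because the untwisted statement already fails for $\mathfrak{gl}(1|1)$.

Several ingredients are known. Enriquez, Khoroshkin and Pakuliak \cite[Section~2]{EKP} showed that a factorization into coideal subalgebras factors the $R$-matrix and produces a cocycle. The element $L(x,y)$ of \eqref{double} below occurs in their proof. Lu \cite{Lu} realized the Heisenberg double as a one-sided cocycle twist, and our module for the full set of roots is a form of its Fock module; compare the $q$-boson algebra in \cite{Sa}. Our definition of PBW factors by degrees in the coproduct is modelled on slope subalgebras \cite{Ne}. The new point is that the Fock module itself splits as a tensor product at every cut (Lemma~\ref{le:fact} and Proposition~\ref{pr:mult}). This replaces the reduction to rank~2.

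Section~\ref{s2} constructs the PBW bases, and Section~\ref{s3} the algebras $\A_{X,Y}$. Their representations are studied in Section~\ref{s4}. In Section~\ref{s5} we prove the main theorem and work out the three cases just mentioned. Section~\ref{s6} treats the multiplication operators.

\section{Quantized enveloping algebra $U$}\label{s2}

\subsection{Definition}

Let $\kk$ be a field and $I$ a finite set. Put $Q=\bigoplus_{i\in I}\Z\alpha_i$ and $Q_+=\bigoplus_{i\in I}\Z_{\ge0}\alpha_i$. Fix a bicharacter $\chi:Q\times Q\to\kk^\times$ and normalization constants $c_i\in\kk^\times$. We recall the standard facts on the double $U=U(\chi)$; see \cite{He} and \cite[Section~2]{AY}. It is a $Q$-graded Hopf algebra with bijective antipode $S$. It is generated by $E_i,F_i$ of degrees $\pm\alpha_i$ and by the group $\Gamma=\{K_\alpha K'_\beta\}\simeq Q\times Q$ of group-like elements. With $K_i=K_{\alpha_i}$ and $K'_i=K'_{\alpha_i}$,
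\begin{gather*}
K_\alpha E_iK_\alpha^{-1}=\chi(\alpha,\alpha_i)E_i,\qquad
K'_\alpha E_iK_\alpha'^{-1}=\chi(\alpha_i,\alpha)^{-1}E_i,\qquad
[E_i,F_j]=\delta_{ij}c_i(K_i-K_i'),\\
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i'+1\ot F_i ,
\end{gather*}
and $\Gamma$ acts on $F_i$ by the inverse scalars. The $E_i$ and the $F_i$ generate Nichols algebras $U^+$ and $U^-$, and $U\simeq U^-\ot\kk\Gamma\ot U^+$. We write $U^\pm_\gamma$ for the component of degree $\pm\gamma$ and call $\gamma\in Q_+$ its weight.

We abbreviate $\Delta(x)=x_1\ot x_2$. There is a pairing $\tau$ of $U^+[K_\alpha]$ with $U^-[K'_\alpha]$ such that
\begin{gather*}
\tau(xx',y)=\tau(x,y_1)\tau(x',y_2),\qquad \tau(x,yy')=\tau(x_2,y)\tau(x_1,y'),\\
\tau(x,1)=\varepsilon(x),\quad \tau(1,y)=\varepsilon(y),\quad
\tau(K_\alpha,K'_\beta)=\chi(\alpha,\beta)^{-1},\quad \tau(E_i,F_j)=\delta_{ij}c_i .
\end{gather*}
It vanishes unless the degrees of its arguments are opposite, and it is nondegenerate on $U^+_\gamma\times U^-_\gamma$. The commutation rule of the double is the second equality in
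\begin{equation}\label{double}
L(x,y):=\tau(x_1,y_1)\,x_2y_2=y_1x_1\,\tau(x_2,y_2).
\end{equation}

The choice $\chi(\alpha,\beta)=q^{(\alpha,\beta)}$ gives $U^+=U_q^+(\g)$ for generic $q$ \cite{Lus}, and the small quantum group at a root of unity. Inserting the parity sign $(-1)^{|\alpha||\beta|}$ gives the quantum superalgebras \cite{Ya}.

\subsection{Cuts}

A \emph{ray} is a set $\rho=\mathbb Q_{>0}\gamma\cap Q_+$ with $0\ne\gamma\in Q_+$. The Hilbert series $H=\sum_\gamma\dim U^\pm_\gamma\,\e^\gamma$ has a unique expression $\prod_{\gamma\ne0}(1-\e^\gamma)^{-m_\gamma}$ with $m_\gamma\in\Z$. Let $h_\rho$ be the product of the factors with $\gamma\in\rho$. We call $\rho$ a \emph{root} if $h_\rho\ne1$, and denote the set of roots by $\R$. For a Kac--Moody algebra these are the rays through the usual positive roots.

For $X\subset\R$ put $X^c=\R\setminus X$. Let $\cone X$ be the set of elements of $Q_+$ that are nonnegative rational combinations of elements of the rays in $X$. Thus $\cone\varnothing=\{0\}$ and $\cone\R=Q_+$.

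\begin{definition}
A subset $X\subset\R$ is a \emph{cut} if $\cone X\cap\cone{X^c}=\{0\}$. For cuts $X\subset Y$, a total order $\prec$ on $Y\setminus X$ is \emph{convex} if the union of $X$ with any initial segment is a cut.
\end{definition}

For $(X,Y)=(\varnothing,\R)$ this is the notion of convex order used in \cite{MT}. Such orders exist for every $\chi$: compare the vectors $\gamma/\mathrm{ht}(\gamma)$ lexicographically.

A translation invariant total order $\le$ on $Q$ is \emph{adapted} to a cut $X$ if $\cone{X^c}\le0\le\cone X$. Adapted orders exist. Indeed, the monoid $\cone X-\cone{X^c}$ meets its negative only in $0$, and every invariant partial order on a torsion-free abelian group extends to a total one.

Define $\Delta_{\alpha,\beta}:U^\pm_{\alpha+\beta}\to U^\pm_\alpha\ot U^\pm_\beta$ by
\[
\Delta(x)=\sum\Delta_{\alpha,\beta}(x)(K_\beta\ot1)\quad(x\in U^+),\qquad
\Delta^{\op}(y)=\sum\Delta_{\alpha,\beta}(y)(K'_\beta\ot1)\quad(y\in U^-).
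\]
These maps are coassociative. They are multiplicative up to nonzero scalars that depend only on the weights. We call $(\alpha,\beta)$ a \emph{splitting} of $z$ if $\Delta_{\alpha,\beta}(z)\ne0$. For cuts $X\subset Y$, let $U^\pm_{X,Y}$ be the span of the homogeneous $z\in U^\pm$ all of whose splittings satisfy
\[
\alpha\in\cone{X^c},\qquad \beta\in\cone Y .
\]
This is a subalgebra, and $U^\pm_{\varnothing,\R}=U^\pm$.

\begin{lemma}\label{le:cut}
Let $X\subset Y\subset Z$ be cuts.
\begin{enumerate}
\item[$(1)$] The multiplication $U^\pm_{Y,Z}\ot U^\pm_{X,Y}\to U^\pm_{X,Z}$ is bijective.
\item[$(2)$] The Hilbert series of $U^\pm_{X,Y}$ is $\prod_{\rho\in Y\setminus X}h_\rho$.
\item[$(3)$] Fix an order adapted to $Y$. If $\alpha\le0$ for every splitting $(\alpha,\beta)$ of $z$, then $z\in U^\pm_{Y,\R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sign and an order adapted to $Y$. Let $B'$ be spanned by the homogeneous elements with $\alpha\le0$ for all splittings, and $B''$ by those with $\beta\ge0$ for all splittings. For $z'\in B'_\alpha$ and $z''\in B''_\beta$, the first entry of a splitting of $z'z''$ has the form $\alpha'+\beta-\beta''$ with $\alpha'\le0\le\beta''$. It is at most $\beta$, with equality only for $\alpha'=\beta''=0$. Hence
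\begin{equation}\label{top}
\Delta_{\beta,\alpha}(z'z'')=c_{\alpha,\beta}\,z''\ot z',\qquad c_{\alpha,\beta}\ne0 .
\end{equation}
Looking at the largest $\beta$ in a homogeneous element of $B'\ot B''$, we see that the multiplication $B'\ot B''\to U^\pm$ is injective.

Conversely, let $z\ne0$ be homogeneous, and let $(\beta,\alpha)$ be its splitting with the largest first entry. By coassociativity and maximality, $\Delta_{\beta,\alpha}(z)\in B''\ot B'$. By \eqref{top} we can subtract an element of $B'_\alpha B''_\beta$ so that all first entries become smaller than $\beta$. A weight has only finitely many decompositions in $Q_+$, so the process terminates. Thus $B'\ot B''\simeq U^\pm$.

The Hilbert series $H'$ of $B'$ involves only weights $\le0$, and the series $H''$ of $B''$ only weights $\ge0$. The series $H'/\prod_{Y^c}h_\rho=\prod_Yh_\rho/H''$ therefore has both properties and equals $1$. So the weights of $B'$ lie in $\cone{Y^c}$, and those of $B''$ lie in $\cone Y$. Coassociativity gives $\Delta_{\alpha,\beta}(B')\subset B'\ot U^\pm$ and $\Delta_{\alpha,\beta}(B'')\subset U^\pm\ot B''$. It follows that $B'=U^\pm_{Y,\R}$ and $B''=U^\pm_{\varnothing,Y}$. This proves (3), the case $X=\varnothing$ of (2), and the injectivity in (1).

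If $z\in U^\pm_{X,Z}$, then $\Delta_{\beta,\alpha}(z)$ also lies in $U^\pm_{X,\R}\ot U^\pm_{\varnothing,Z}$, hence in $U^\pm_{X,Y}\ot U^\pm_{Y,Z}$. The subtraction process thus stays in $U^\pm_{X,Z}$ and proves the surjectivity in (1). Finally, (1) for $\varnothing\subset X\subset Y$ gives (2).
\end{proof}

\begin{lemma}\label{le:ray}
Let $X$ and $Y=X\sqcup\{\rho\}$ be cuts, and put $\rho_0=\rho\cup\{0\}$.
\begin{enumerate}
\item[$(1)$] $\cone{X^c}\cap\cone Y=\rho_0$.
\item[$(2)$] If the sum of two elements of $\cone{X^c}$ lies in $\rho_0$, then both do.
\item[$(3)$] An element of $U^\pm_{X,\R}$ whose weight is in $\rho$ belongs to $U^\pm_{X,Y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\beta\in\rho$. For (1), suppose $s+a\beta=s'+b\beta$ with $s,s'$ in the rational cones of $X$ and $Y^c$. If $a\ge b$, then $s'$ lies in the cone of $Y$, so $s'=0$. If $a\le b$, then likewise $s=0$. For (2), write the two elements as $s'_j+b_j\beta$. Then $s_1'+s_2'$ is a nonnegative multiple of $\beta$ in the cone of $Y^c$, so it is zero. Part (3) follows from (2) and $U^\pm_{X,\R}=U^\pm_{Y,\R}U^\pm_{X,Y}$.
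\end{proof}

\subsection{PBW basis}

Let $\prec$ be a convex order on $Y\setminus X$. For $\rho\in Y\setminus X$ put
\[
X_\rho=X\cup\{\rho'\mid\rho'\prec\rho\},\qquad U^\pm_\rho=U^\pm_{X_\rho,\,X_\rho\cup\{\rho\}} .
\]
The subalgebra $U^\pm_\rho$ depends on $\prec$, but its Hilbert series is always $h_\rho$. In an infinite tensor product we require almost all factors to be $1$. Multiplication in \emph{decreasing} order gives a bijection
\begin{equation}\label{pbw}
\mu_\prec:\ \bigotimes_{\rho\in Y\setminus X}U^\pm_\rho\ \longrightarrow\ U^\pm_{X,Y}.
\end{equation}
To see this in weight $\gamma$, take the finitely many roots in $Y\setminus X$ that meet $\gamma-Q_+$, and apply Lemma~\ref{le:cut}(1) at the cuts on both sides of each of them. By Lemma~\ref{le:cut}(2), the factors in between contribute only scalars.

Choose a homogeneous basis containing $1$ in each $U^+_\rho$, and let $|A\rangle$ run over their tensor products. The elements $E^A_\prec=\mu_\prec|A\rangle$ form the \emph{PBW basis} of $U^+_{X,Y}$.

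\begin{remark}
Suppose that $\chi$ has a finite root system, as for the basic classical Lie superalgebras. The Lusztig isomorphisms of the Weyl groupoid give root vectors $E_{\beta_1},\dots,E_{\beta_l}$ whose ordered monomials form a basis of $U^+$ \cite{HY}. The first legs of $\Delta(E_{\beta_r})$ have weights in the cone of $\beta_1,\dots,\beta_r$; see \cite{HS} and \cite[Section~4.1]{AY}. By Lemma~\ref{le:ray}(3) and a comparison of Hilbert series, these vectors generate our $U^+_\rho$ for the order $\beta_1\succ\dots\succ\beta_l$. The comparison with Lusztig's root vectors for Kac--Moody algebras is made in Section~\ref{ss:km}.
\end{remark}

\section{Quantized algebras of functions $\A_{X,Y}$}\label{s3}

\subsection{Two identities for $L$}

Note that $L(x,1)=x$, $L(1,y)=y$ and $\varepsilon(L(x,y))=\tau(x,y)$.

\begin{lemma}\label{le:fact}
Let $X$ be a cut. For $x\in U^+_{X,\R}$, $y\in U^-_{X,\R}$, $x'\in U^+_{\varnothing,X}$ and $y'\in U^-_{\varnothing,X}$,
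\[
L(xx',yy')=L(x,y)\,L(x',y').
\]
\end{lemma}

\begin{proof}
The two expressions in \eqref{double} give, for arbitrary arguments,
\[
L(xx',y)=\tau(x_1,y_1)\,x_2L(x',y_2),\qquad L(x,yy')=y_1L(x_1,y')\,\tau(x_2,y_2).
\]
Combining them,
\begin{align*}
L(xx',yy')&=\tau(x_1,y_1y_1')\,x_2\,y_2L(x_1',y_2')\,\tau(x_2',y_3)\\
&=\tau(x_1,y_1')\,L(x_2,y_1)\,L(x_1',y_2')\,\tau(x_2',y_2).
\end{align*}
Under our assumptions $x_1$ has weight in $\cone{X^c}$ and $y_1'$ has weight in $\cone X$. So only the term $1\ot y'$ of $\Delta(y')$ contributes. Similarly $x_2'$ has weight in $\cone X$ and $y_2$ has weight in $\cone{X^c}$, so only the term $x'\ot1$ of $\Delta(x')$ contributes.
\end{proof}

Applying $\varepsilon$ gives $\tau(xx',yy')=\tau(x,y)\tau(x',y')$. Thus $\tau$ is a product pairing for the decomposition $U^\pm\simeq U^\pm_{Y,\R}\ot U^\pm_{X,Y}\ot U^\pm_{\varnothing,X}$, and it is nondegenerate on $U^+_{X,Y}\times U^-_{X,Y}$. The symbol $\sum_{b\in(X,Y)}$ will denote a sum over a homogeneous basis $\{b\}$ of $U^+_{X,Y}$, with dual basis $\{b^*\}$ of $U^-_{X,Y}$. Set
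\begin{gather*}
\Lambda(x,y)=S(L(x,y)),\qquad \Theta=\sum_{b\in(\varnothing,\R)}b\ot b^*,\\
J_{X,Y}=\sum_{b\in(X,Y)}S(b)\ot S(b^*),\qquad J_X=J_{\varnothing,X}.
\end{gather*}
We compute with formal series $\sum_{\gamma\in Q_+}z_\gamma$, where $z_\gamma\in U\ot U$ has bidegree $(\mu+\gamma,\nu-\gamma)$ for fixed $\mu,\nu$. The series $J_{X,Y}$ has constant term $1$ and is invertible. Since $S$ reverses products,
\begin{equation}\label{Lfact}
\Lambda(xx',yy')=\Lambda(x',y')\Lambda(x,y),\qquad J_{X,Z}=J_{X,Y}J_{Y,Z},
\end{equation}
for arguments as in Lemma~\ref{le:fact} and cuts $X\subset Y\subset Z$.

\begin{lemma}\label{le:full}
For $x\in U^+$ and $y\in U^-$,
\[
\sum_{b\in(\varnothing,\R)}L(b,y)\ot L(x,b^*)=\Theta\,\Delta^{\op}(L(x,y)).
\]
\end{lemma}

\begin{proof}
We first claim that, for $a\in U^+$ and $d\in U^-$,
\begin{equation}\label{aux}
\sum_b\tau(b_1,d)\tau(a,b^*_2)\,b_2\ot b_1^*=\Theta\cdot\tau(a_1,d_2)\,a_2\ot d_1 .
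\end{equation}
Both sides are series with terms in $U^+\ot U^-$. Pair the first leg with $y'\in U^-$ and the second with $x'\in U^+$. The left side gives $\sum_b\tau(b,y'd)\tau(x'a,b^*)=\tau(x'a,y'd)$. Since $x_2'\in U^+$ and $y_1'\in U^-$, the right side gives
\begin{align*}
\sum_b\tau(ba_2,y')\tau(x',b^*d_1)\tau(a_1,d_2)
&=\tau(x_2',y_1')\tau(a_2,y_2')\tau(x_1',d_1)\tau(a_1,d_2)\\
&=\tau(x',y_1'd_1)\tau(a,y_2'd_2)=\tau(x'a,y'd).
\end{align*}
This proves \eqref{aux}. Now use the first expression in \eqref{double} for $L(b,y)$ and the second for $L(x,b^*)$. By \eqref{aux} with $a=x_2$ and $d=y_1$, and then by \eqref{double},
\begin{align*}
\sum_b\tau(b_1,y_1)\tau(x_2,b_2^*)\,b_2y_2\ot b_1^*x_1
&=\Theta\cdot\tau(x_2,y_2)\,x_3y_3\ot y_1x_1\\
&=\Theta\cdot\tau(x_1,y_1)\,x_3y_3\ot x_2y_2 .\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{pr:mult}
For cuts $X\subset Y$ and $x\in U^+_{X,Y}$, $y\in U^-_{X,Y}$,
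\begin{equation}\label{mult}
\sum_{b\in(X,Y)}\Lambda(b,y)\ot\Lambda(x,b^*)=J_X^{-1}\,\Delta(\Lambda(x,y))\,J_Y .
\end{equation}
\end{proposition}

\begin{proof}
Applying $S\ot S$ to Lemma~\ref{le:full} gives the case $(X,Y)=(\varnothing,\R)$. In that identity use the dual bases $\{abc\}$ and $\{a^*b^*c^*\}$, where $a,b,c$ run over bases of $U^+_{Y,\R}$, $U^+_{X,Y}$, $U^+_{\varnothing,X}$. By \eqref{Lfact},
\[
\Lambda(abc,y)=S(c)\Lambda(b,y)S(a),\qquad \Lambda(x,a^*b^*c^*)=S(c^*)\Lambda(x,b^*)S(a^*).
\]
Hence the left side $M$ of \eqref{mult} satisfies $J_XMJ_{Y,\R}=\Delta(\Lambda(x,y))J_YJ_{Y,\R}$.
\end{proof}

The cocycle identity of \cite{EKP},
\begin{equation}\label{cocycle}
(\Delta\ot1)(J_X)\,(J_X\ot1)=(1\ot\Delta)(J_X)\,(1\ot J_X),
\end{equation}
follows at once. By \eqref{mult}, both sides equal $\sum_{a,b\in(\varnothing,X)}\Lambda(a,1)\ot\Lambda(b,a^*)\ot\Lambda(1,b^*)$.

\subsection{Definition}

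Let $P\supset Q$ be an abelian group. We consider $P$-graded $U$-modules with finite-dimensional components, whose weights lie in finitely many sets $\lambda-Q_+$. The series above, including those in \eqref{cocycle}, act on each vector of a tensor product of such modules by a finite sum. Fix a class $\C$ of such modules that contains the trivial module and is closed under tensor products. We assume throughout that
\begin{equation}\label{hyp}
\text{each $E_i$ and each $F_i$ acts nontrivially on some module in $\C$.}
\end{equation}
For $v\in V\in\C$ and $f$ in the graded dual of $V$, put $\varphi_{f,v}(u)=f(uv)$. Let $\A\subset U^*$ be the span of these matrix coefficients.

\begin{definition}
For cuts $X\subset Y$, the algebra $\A_{X,Y}$ is the space $\A$ with the product
\begin{equation}\label{prod}
(\varphi\psi)(u)=(\varphi\ot\psi)\bigl(J_X^{-1}\Delta(u)J_Y\bigr).
\end{equation}
\end{definition}

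The product of $\varphi_{f,v}$ and $\varphi_{g,w}$ is the matrix coefficient of $(f\ot g)J_X^{-1}$ and $J_Y(v\ot w)$, so it lies in $\A$. The product is associative by \eqref{cocycle}, with unit $\varepsilon$. The algebra $\A_{\varnothing,\varnothing}$ is the ordinary quantized algebra of functions.

If $\C$ consists of finite-dimensional modules, the usual coproduct
\begin{equation}\label{coprod}
\varphi_{f,v}\longmapsto\sum_k\varphi_{f,v_k}\ot\varphi_{v_k^*,v},\qquad\{v_k\}\text{ a homogeneous basis of }V,
\end{equation}
is an algebra homomorphism $\A_{X,Z}\to\A_{X,Y}\ot\A_{Y,Z}$, because $J_Y$ cancels. This is the pattern of a cogroupoid \cite{Bi}.

\section{Representations of $\A_{X,Y}$}\label{s4}

\subsection{Irreducibility}

For $\varphi\in\A_{X,Y}$, define an operator $\pi_{X,Y}(\varphi)$ on $U^+_{X,Y}$ by
\begin{equation}\label{pi}
\tau\bigl(\pi_{X,Y}(\varphi)x,\,y\bigr)=\varphi\bigl(\Lambda(x,y)\bigr),\qquad y\in U^-_{X,Y}.
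\end{equation}
This makes sense because $\varphi$ is supported in finitely many degrees. Evaluating $\varphi\ot\psi$ on \eqref{mult} gives $\pi_{X,Y}(\varphi)\pi_{X,Y}(\psi)=\pi_{X,Y}(\varphi\psi)$. Also $\pi_{X,Y}(\varepsilon)=1$, so $\pi_{X,Y}$ is a representation.

\begin{lemma}\label{le:ann}
Let $\N\subset U$ be the annihilator of $\C$, and let $\Gamma_0=\{g\in\Gamma\mid g-1\in\N\}$. Then $\Gamma_0$ is central, and $U/\N\simeq U^-\ot\kk[\Gamma/\Gamma_0]\ot U^+$.
\end{lemma}

\begin{proof}
The group $\Gamma$ rescales $E_i$ and $F_i$, so $\Gamma_0$ is central by \eqref{hyp}. Put $\bar\Gamma=\Gamma/\Gamma_0$ and $\bar U=U/(\Gamma_0-1)\simeq U^-\ot\kk\bar\Gamma\ot U^+$. Since $\N$ is a $Q$-graded bi-ideal, we have a coalgebra map $p:\bar U\to U/\N$. We must show that it is injective.

Let $\bar U(n)$ be spanned by the products $ygx$ in which the heights of the weights of $y\in U^-$ and $x\in U^+$ add up to $n$. This is a coalgebra grading. For $n\ge1$, the component $\bar U(n)\to\bar U(1)\ot\bar U(n-1)$ of $\Delta$ is injective. Indeed, it keeps different $g$ and different weights of $x,y$ apart, and the maps $\Delta_{\alpha_i,\gamma-\alpha_i}$ on $U^+_\gamma$, respectively $\Delta_{\gamma-\alpha_i,\alpha_i}$ on $U^-_\gamma$, have no common kernel for $\gamma\ne0$ by the nondegeneracy of $\tau$. Hence the term $\bar U_1$ of the coradical filtration lies in $\bar U(0)+\bar U(1)$.

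By the Heyneman--Radford theorem \cite[Theorem~5.3.1]{Mo}, a coalgebra map that is injective on this term is injective. By the $Q$-grading we may treat $\kk\bar\Gamma$, $\kk\bar\Gamma E_i$ and $\kk\bar\Gamma F_i$ separately. The $p(g)$ are distinct group-like elements, hence linearly independent. Suppose $\sum_ga_g\,p(gE_i)=0$. The component of bidegree $(\alpha_i,0)$ of its coproduct is $\sum_ga_g\,p(gE_i)\ot p(g)$, so all $a_g$ vanish by \eqref{hyp}. For $F_i$ use the bidegree $(0,-\alpha_i)$.
\end{proof}

\begin{proposition}\label{pr:irr}
Every linear map from a finite-dimensional subspace $M\subset U^+_{X,Y}$ to $U^+_{X,Y}$ is the restriction of some $\pi_{X,Y}(\varphi)$. In particular $\pi_{X,Y}$ is irreducible, and its endomorphisms are scalars.
\end{proposition}

\begin{proof}
We have $\Lambda(x,y)=S(y)S(x)$ up to terms of lower height. Moreover $S$ maps $U^+_\alpha$ bijectively onto $K_\alpha^{-1}U^+_\alpha$, and $U^-_\beta$ onto $U^-_\beta K_\beta'^{-1}$. By Lemma~\ref{le:ann}, the elements $\Lambda(a,b^*)$, with $a,b$ in a homogeneous basis of $U^+_{X,Y}$, are therefore linearly independent modulo $\N$.

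We may assume that $M$ is spanned by basis elements and that the given map $h$ is homogeneous, of degree $\delta$. There are finitely many pairs $(a,b)$ with $a\in M$ and $\deg b=\deg a+\delta$, and for each of them $\Lambda(a,b^*)$ has degree $-\delta$. The graded space $\A$ separates the points of $U/\N$. So some $\varphi$ supported in degree $-\delta$ takes the value $\tau(h(a),b^*)$ on each of these elements. Then $\pi_{X,Y}(\varphi)=h$ on $M$.
\end{proof}

The assumption \eqref{hyp} is necessary for the irreducibility of $\pi_{\varnothing,\R}$. If $E_i\in\N$, no operator takes $E_i$ to $1$. If $F_i\in\N$, no operator takes $1$ to $E_i$.

\subsection{Fundamental representations}

When $Y=X\sqcup\{\rho\}$ we write $\pi_\rho=\pi_{X,Y}$ and call it a \emph{fundamental representation}. Let $\beta$ be the indivisible element of $\rho$, and put $\zeta=\chi(\beta,\beta)^{-1}$. We use $(n)_\zeta=1+\zeta+\dots+\zeta^{n-1}$ and the associated factorials and binomials. Let $N_\beta\le\infty$ be the least $n\ge1$ with $(n)_\zeta=0$. We call $\rho$ \emph{real} if $h_\rho=\sum_{0\le n<N_\beta}\e^{n\beta}$. This holds for the real roots of a Kac--Moody algebra, and for all roots of a finite root system \cite{HY}. For these roots $\pi_\rho$ is an oscillator representation, determined by a rank one subalgebra.

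\begin{proposition}\label{pr:osc}
Let $\rho$ be real. Choose nonzero $E\in U^+_{X,Y}$ and $F\in U^-_{X,Y}$ of weight $\beta$, and put $c=\tau(E,F)$. The powers $E^n$ and $F^n$ with $n<N_\beta$ are bases of $U^\pm_{X,Y}$, and
\begin{gather}
\tau(E^n,F^n)=c^n(n)_\zeta!,\qquad [E,F]=c\,(K_\beta-K'_\beta),\label{rk1}\\
\Lambda(E^m,F^n)=\sum_jc^j(j)_\zeta!\binom mj_{\!\zeta}\binom nj_{\!\zeta}S(F)^{n-j}K_\beta'^{-j}S(E)^{m-j}.\label{osc}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:ray}(1), only splittings with entries in $\rho_0$ contribute to either expression in \eqref{double} for $L(E^m,F^n)$. By Lemma~\ref{le:ray}(2), these parts of $\Delta(E^m)$ and $\Delta(F^n)$ are
\begin{gather*}
(E\ot1+K_\beta\ot E)^m=\sum_j\binom mj_{\!\zeta}K_\beta^{m-j}E^j\ot E^{m-j},\\
(F\ot K'_\beta+1\ot F)^n=\sum_j\binom nj_{\!\zeta}F^j\ot K_\beta'^jF^{n-j}.
\end{gather*}
The second formula gives $\tau(E^n,F^n)=c\,(n)_\zeta\,\tau(E^{n-1},F^{n-1})$. Since $c\ne0$ by nondegeneracy, the powers below $N_\beta$ are nonzero, and they form bases by the shape of $h_\rho$. Substitution in the first expression in \eqref{double} gives \eqref{osc}. Comparing the two expressions for $L(E,F)$ gives the commutator.
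\end{proof}

We will need one evaluation of \eqref{osc}. Let $p,p'$ satisfy $p^2\ne1$ and $p'\in\{p,-p^{-1}\}$. Suppose that $\zeta^{-1}=pp'$, that $c=(p-p^{-1})^{-1}$, and that on a plane with basis $v_+,v_-$
\begin{equation}\label{plane}
K_\beta=K_\beta'^{-1}=\begin{pmatrix}p&0\\0&p'^{-1}\end{pmatrix},\qquad
S(E)=\begin{pmatrix}0&-p^{-1}\\0&0\end{pmatrix},\qquad
S(F)=\begin{pmatrix}0&0\\-p&0\end{pmatrix}.
\end{equation}
Then the four matrix coefficients act by
\begin{equation}\label{block}
\begin{aligned}
t_{++}E^m&=p^mE^m,& t_{+-}E^m&=-p^{m-2}(m)_\zeta E^{m-1},\\
t_{-+}E^m&=(1-p^2)p^mE^{m+1},\qquad& t_{--}E^m&=p'^mE^m .
\end{aligned}
\end{equation}
Each of the first three entries comes from a single term of \eqref{osc}. The last is the sum of two terms, $p'^{-m}+(p-p^{-1})p^{m-1}(m)_\zeta=p'^m$. Here only $m=0,1$ occur if $p'=-p^{-1}$.

\section{Main theorem}\label{s5}

\subsection{Definitions of $\gamma^A_B$ and $\Phi^A_B$}

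Fix cuts $X\subset Y$. For a convex order $\prec$ on $Y\setminus X$, put $\F_\prec=\bigotimes_\rho U^+_\rho$, with vacuum $|0\rangle=\bigotimes_\rho1$. If the order is finite, say $\rho_1\prec\dots\prec\rho_l$, let
\[
\pi_\prec=\pi_{\rho_1}\ot\dots\ot\pi_{\rho_l}
\]
be formed with the coproduct \eqref{coprod}. With respect to the product of the pairings $\tau$, its matrix elements are
\begin{equation}\label{tensor}
\Bigl\langle\pi_\prec(\varphi)\bigotimes_\rho x_\rho,\ \bigotimes_\rho y_\rho\Bigr\rangle
=\varphi\Bigl(\prod_\rho\Lambda(x_\rho,y_\rho)\Bigr),
\end{equation}
where the product is taken in increasing order. Since $\Lambda(1,1)=1$, the right side is a finite expression also for infinite orders and for infinite-dimensional modules in $\C$. We take \eqref{tensor} as the definition of $\pi_\prec$ in general.

For a second convex order $\prec'$ on $Y\setminus X$ and a linear map $\Phi:\F_\prec\to\F_{\prec'}$, write
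\[
E^A_\prec=\sum_B\gamma^A_BE^B_{\prec'},\qquad \Phi|A\rangle=\sum_B\Phi^A_B|B\rangle .
\]

\begin{theorem}\label{th:main}
Let $\chi$ be any bicharacter, let $\C$ satisfy \eqref{hyp}, and let $\prec,\prec'$ be convex orders on $Y\setminus X$. Then $\pi_\prec$ and $\pi_{\prec'}$ are irreducible representations of $\A_{X,Y}$. There is exactly one intertwiner $\Phi:\F_\prec\to\F_{\prec'}$ with $\Phi|0\rangle=|0\rangle$, and
\[
\gamma^A_B=\Phi^A_B .
\]
\end{theorem}

\begin{proof}
Put $x=\mu_\prec(\bigotimes x_\rho)$ and $y=\mu_\prec(\bigotimes y_\rho)$. Apply \eqref{Lfact} at the cuts next to the finitely many nontrivial factors. This gives
\[
\Lambda(x,y)=\prod_\rho\Lambda(x_\rho,y_\rho),\qquad \tau(x,y)=\prod_\rho\tau(x_\rho,y_\rho).
\]
Comparing \eqref{pi} with \eqref{tensor}, we obtain
\begin{equation}\label{iso}
\mu_\prec\circ\pi_\prec(\varphi)=\pi_{X,Y}(\varphi)\circ\mu_\prec\qquad(\varphi\in\A_{X,Y}).
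\end{equation}
By \eqref{pbw} and Proposition~\ref{pr:irr}, $\pi_\prec$ is an irreducible representation whose endomorphisms are scalars. The same holds for $\prec'$. So the unique normalized intertwiner is $\Phi=\mu_{\prec'}^{-1}\mu_\prec$, and its matrix is $\gamma$.
\end{proof}

\subsection{Kac--Moody case}\label{ss:km}

Let $\g$ be a symmetrizable Kac--Moody algebra. Take $\kk=\mathbb Q(q)$, $\chi(\alpha,\beta)=q^{(\alpha,\beta)}$, $q_i=q^{(\alpha_i,\alpha_i)/2}$ and $c_i=(q_i-q_i^{-1})^{-1}$. Let $\C$ consist of the integrable modules in category $\mathcal O$. By Lemma~\ref{le:ann}, $U/\N=U/(K_iK_i'-1)=U_q(\g)$, and $\A_{\varnothing,\varnothing}=A_q(\g)$.

For $(X,Y)=(\varnothing,\R)$, Theorem~\ref{th:main} concerns PBW bases of the whole of $U_q^+(\g)$, with one tensor factor for each real or imaginary ray. We now show that for inversion sets it is the known theorem for $A_q(\g)$.

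We use the following facts on Lusztig's operators $\dot T_i=T''_{i,1}$ and $\hat T_i=T''_{i,-1}$; see \cite{Lus} and \cite[Section~2]{Ta}. As automorphisms of $U_q(\g)$ they satisfy $S\hat T_i=\dot T_iS$. On integrable modules, $\dot T_i$ is implemented by an invertible operator, also written $\dot T_i$, that preserves submodules. On a tensor product this operator equals
\begin{equation}\label{DT}
\Bigl(\sum_{n\ge0}\frac{S(E_i)^n\ot S(F_i)^n}{c_i^n\,(n)_{q_i^{-2}}!}\Bigr)(\dot T_i\ot\dot T_i).
\end{equation}
For a reduced word $\mathbf i=(i_1,\dots,i_l)$ put $w_r=s_{i_1}\cdots s_{i_r}$ and $\beta_r=w_{r-1}\alpha_{i_r}$. The root vectors $\hat E_r=\hat T_{w_{r-1}}(E_{i_r})$ and $\hat F_r=\hat T_{w_{r-1}}(F_{i_r})$ lie in $U^+$ and $U^-$.

Let $X_r$ be the set of rays through $\beta_1,\dots,\beta_r$. These roots lie in $-w_rQ_+$ and all other positive roots lie in $w_rQ_+$, so $X_r$ is a cut. Iterating \eqref{DT}, we find that $\dot T_{w_r}$ acts on tensor products as $J^{(r)}(\dot T_{w_r}\ot\dot T_{w_r})$. Here $J^{(r)}$ is the product over $s=1,\dots,r$ of the series in \eqref{DT} for $i=i_s$, with $\hat E_s,\hat F_s$ in place of $E_i,F_i$. Put $v=w_{r-1}$. Since $U_q(\g)$ acts faithfully on $\C$,
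\[
\Delta(\dot T_v(u))=J^{(r-1)}\,(\dot T_v\ot\dot T_v)(\Delta(u))\,(J^{(r-1)})^{-1}.
\]
Taking $u=S(E_{i_r})$ shows that the second legs of $\Delta(S\hat E_r)$ have degrees in $vQ_+$. Taking $u=S(F_{i_r})$ shows that the first legs of $\Delta(S\hat F_r)$ have degrees in $-vQ_+$. Hence every splitting $(\alpha,\beta)$ of $\hat E_r$ or $\hat F_r$ has $\alpha\in vQ_+$.

An order with $vQ_+\le0$ is adapted to $X_{r-1}$. By Lemmas~\ref{le:cut}(3) and \ref{le:ray}(3), $\hat E_r$ and $\hat F_r$ lie in $U^\pm_{X_{r-1},X_r}$. They may thus serve as $E,F$ in Proposition~\ref{pr:osc}, and the commutator in \eqref{rk1} gives $c=c_{i_r}$. It follows that $J^{(r)}=J_{X_r}$. By \eqref{prod}, with $w=w_l$, the map
\[
A_q(\g)\longrightarrow\A_{\varnothing,X_l},\qquad \varphi_{f,u}\longmapsto\varphi_{f,\dot T_wu},
\]
is an algebra isomorphism. It is well defined because $\dot T_w$ preserves submodules.

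By \eqref{osc}, $\Lambda(\hat E_r^m,\hat F_r^n)=\dot T_{w_{r-1}}\Lambda(E_{i_r}^m,F_{i_r}^n)\dot T_{w_{r-1}}^{-1}$. So the matrix elements \eqref{tensor} of $\psi\in A_q(\g)$ are
\[
\psi\bigl(\Lambda(E_{i_1}^{m_1},F_{i_1}^{n_1})\dot T_{i_1}\cdots\Lambda(E_{i_l}^{m_l},F_{i_l}^{n_l})\dot T_{i_l}\bigr).
\]
This is a tensor product $\pi_{i_1}\ot\dots\ot\pi_{i_l}$ in which $\pi_i$ factors through $A_{q_i}(\mathfrak{sl}_2)$. Identify $E_i^m$ with the state $|m\rangle\!\rangle$ of \cite{KOY}, on which
\[
\mathbf k|m\rangle\!\rangle=q_i^m|m\rangle\!\rangle,\quad
\mathbf a^+|m\rangle\!\rangle=(1-q_i^2)q_i^m|m+1\rangle\!\rangle,\quad
\mathbf a^-|m\rangle\!\rangle=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}}|m-1\rangle\!\rangle .
\]
Multiplying \eqref{block}, for $p=p'=q_i$, by the matrix of $\dot T_i$ gives
\[
\pi_i(T)=\begin{pmatrix}\mathbf k&-q_i^{-1}\mathbf a^-\\ \mathbf a^+&\mathbf k\end{pmatrix}
\begin{pmatrix}0&1\\-q_i&0\end{pmatrix}
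=\begin{pmatrix}\mathbf a^-&\mathbf k\\-q_i\mathbf k&\mathbf a^+\end{pmatrix}.
\]
This is the fundamental representation of \cite{KOY}, with both parameters equal to $1$.

Finally, the anti-involution of $U^+$ that fixes the $E_i$ takes $\hat E_l^{a_l}\cdots\hat E_1^{a_1}$ to the monomial $\tilde E^A_{\mathbf i}$ of \cite{KOY}, which is built from $T'_{i,1}$. It does not change transition matrices. For the longest element in finite type, Theorem~\ref{th:main} is therefore exactly the main theorem of \cite{KOY}, in the form proved in Section~5.2 there. For general $w$ it is the extension in \cite{Ta}.

\subsection{$\mathfrak{gl}(m|n)$ case}\label{ss:gl}

We use the form of $U_q(\mathfrak{gl}(m|n))$ in which the signs are absorbed into the parameters, as in \cite{KOS}. Let $N=m+n$ and $q^4\ne1$. Choose $p_1,\dots,p_N$, of which $m$ equal $q$ and $n$ equal $-q^{-1}$, in any order. Put
\[
\chi(\epsilon_a,\epsilon_b)=p_a^{\delta_{ab}},\qquad \alpha_i=\epsilon_i-\epsilon_{i+1},\qquad c_i=(q-q^{-1})^{-1}.
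\]
The roots are the rays of $\epsilon_a-\epsilon_b$ with $a<b$, and all are real. The cuts are the inversion sets of the orderings of $\{1,\dots,N\}$.

Let $\C$ consist of the tensor powers of $V=\bigoplus_a\kk v_a$. Here $E_i$ and $F_i$ act as the matrix units $e_{i,i+1}$ and $e_{i+1,i}$, and $K_\alpha v_a=K_\alpha'^{-1}v_a=\chi(\alpha,\epsilon_a)v_a$. The algebra $\A_{X,Y}$ is generated by the matrix coefficients $T=(t_{ab})$ of $V$.

For the root $\epsilon_a-\epsilon_b$, the relations \eqref{rk1} allow us to normalize $E,F$ so that $c=(q-q^{-1})^{-1}$ and \eqref{plane} holds on $(v_a,v_b)$ with $(p,p')=(p_a,p_b)$. The matrix $T_{ab}=\pi_\rho(T)$ is then given by \eqref{block} in rows and columns $a,b$, and by the identity elsewhere. It does not depend on the cut. Its Fock space $\F_{ab}$ is two-dimensional if $p_a\ne p_b$.

The action of $U$ on $V\ot V$ commutes with the operator
\[
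\check R(v_a\ot v_b)=\begin{cases}
v_b\ot v_a+(q-q^{-1})v_a\ot v_b,&a<b,\\
p_a\,v_a\ot v_a,&a=b,\\
v_b\ot v_a,&a>b.\end{cases}
\]
By \eqref{prod}, the generators of $\A_{X,Y}$ satisfy
\begin{equation}\label{rtt}
\check R_X\,(T\ot T)=(T\ot T)\,\check R_Y,\qquad \check R_X=J_X^{-1}\check RJ_X .
\end{equation}
On $V\ot V$ we have $J_X=1+(q-q^{-1})\sum e_{ab}\ot e_{ba}$, summed over the roots in $X$. On the span of $v_a\ot v_b$ and $v_b\ot v_a$ for such a root, $\check R$ is $J_X$ times the flip, so $\check R_X$ is the flip times $J_X$. Hence $\check R_X$ is given by the same formula as $\check R$, with $<$ replaced by the ordering attached to $X$. After renumbering, \eqref{rtt} is the $RTT$ relation with one parity sequence for the rows and another for the columns. If the two sequences agree, it is the ordinary $RTT$ relation.

The twist cannot be avoided. For $N=2$ and $p_1\ne p_2$, the relations \eqref{rtt} of $\A_{\varnothing,\varnothing}$ give $t_{12}^2=t_{21}^2=0$. They also say that $t_{12}$ and $t_{21}$ commute with all generators up to nonzero scalars, and that $[t_{11},t_{22}]=(q-q^{-1})t_{21}t_{12}$. So $t_{12}$ and $t_{21}$ vanish on every irreducible module, and the algebra acts through a commutative quotient. The two-dimensional space $U^+$ is therefore not an absolutely irreducible $\A_{\varnothing,\varnothing}$-module for any action.

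\begin{example}
Let $N=3$. For the orders $12\prec13\prec23$ and $23\prec'13\prec'12$, the normalized middle root vectors are
\[
E_{13}=E_1E_2-p_2E_2E_1,\qquad E'_{13}=p_2^2E_1E_2-p_2E_2E_1 .
\]
Apply the $(3,1)$ entries of $T_{12}T_{13}T_{23}$ and $T_{23}T_{13}T_{12}$ to the vacuum. The images of the results under $\mu_\prec$ and $\mu_{\prec'}$ are $(1-p_1^2)E_{13}$ and $(1-p_1^2)\bigl(E_{13}'+(1-p_2^2)E_1E_2\bigr)$. They coincide, as \eqref{iso} requires.
\end{example}

For $a<b<c$, let $R_{abc}\in\mathrm{End}(\F_{ab}\ot\F_{ac}\ot\F_{bc})$ be the normalized intertwiner from $T_{ab}T_{ac}T_{bc}$ to $T_{bc}T_{ac}T_{ab}$. By Theorem~\ref{th:main} it exists and is a PBW transition matrix of rank~2. Matrices $T_{ab}$ with disjoint indices commute. So the argument of \cite{KV} applies for $N=4$: both sides of
\[
R_{123}R_{124}R_{134}R_{234}=R_{234}R_{134}R_{124}R_{123}
\]
are normalized intertwiners from $T_{12}T_{13}T_{14}T_{23}T_{24}T_{34}$ to the reversed product, and hence they are equal. This tetrahedron equation holds for every choice of $p_1,\dots,p_4$, with no sign factors. Equations of this kind with Bose and Fermi oscillators, some of them graded, were obtained by other methods in \cite{BS,Se2,Yo}.

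\subsection{$\mathfrak{osp}(2m+1|2n)$ case}

For any $\chi$, there is an anti-involution $\Omega$ of $U$ that exchanges $E_i$ with $F_i$ and fixes $\Gamma$ \cite[Section~2]{AY}. Put $\theta=S\Omega$. Let $\C$ consist of the tensor powers of a finite-dimensional module $V$, with matrix of coefficients $T$.

\begin{proposition}
Suppose that $t\in\mathrm{GL}(V)$ negates weights and satisfies $tut^{-1}=\theta(u)$ on $V$. Suppose that $V\ot V=\bigoplus_kM_k$, where the $M_k$ are irreducible graded submodules whose sets of weights are pairwise distinct and stable under negation. Let $P_k$ be the projections. Then in $\A_{\varnothing,\R}$ the matrix $T'=Tt$ satisfies
\[
P_k\,(T'\ot T')=(T'\ot T')\,P_k .
\]
If $M_k$ is the trivial module, both sides equal $zP_k$ for some $z\in\kk^\times$.
\end{proposition}

\begin{proof}
The cases $(x,y)=(E_i,1)$ and $(1,F_i)$ of Lemma~\ref{le:full} are the familiar relations
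\[
(E_i\ot K_i'+1\ot E_i)\Theta=\Theta\Delta^{\op}(E_i),\qquad
(F_i\ot1+K_i\ot F_i)\Theta=\Theta\Delta^{\op}(F_i).
\]
Applying $S\ot S$ gives $\Delta(\theta(u))J_\R=J_\R\,(\theta\ot\theta)\Delta(u)$ for $u=F_i$ and $u=E_i$. This is clear for $u\in\Gamma$, so it holds for all $u$. Thus $G=J_\R(t\ot t)$ satisfies $\Delta(\theta(u))G=G\Delta(u)$ on $V\ot V$. It permutes the $M_k$ and negates weights, so it preserves each $M_k$. By \eqref{prod}, the value of $T'\ot T'$ at $u$ is $\Delta(u)G$, and both assertions follow.
\end{proof}

Take for $V$ the vector representation of $U_q(\mathfrak{osp}(2m+1|2n))$, with $m,n\ge1$, generic $q$ and any Dynkin diagram; see \cite{HT}. The operator $t$ exists because $V$ and its twist by $\theta$ are irreducible with the same highest weight. The $M_k$ are the trivial module, the adjoint module and the traceless symmetric square, and the braiding $\check R$ is a linear combination of the $P_k$.

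Adjoin $z^{1/2}$ to $\kk$ if necessary and replace $t$ by $z^{-1/2}t$. Then $T'$ satisfies the ordinary $RTT$ and orthogonality relations, with the parity signs included in $\check R$. Its entries generate $\A_{\varnothing,\R}$. Hence, for PBW bases of the whole of $U^+$, Theorem~\ref{th:main} holds over the untwisted algebra defined by these relations.

\section{Discussion}\label{s6}

The conjecture of \cite{KOY}, proved in \cite{Ta}, expresses multiplication by a Chevalley generator as a ratio of two matrix coefficients. It also extends to every bicharacter.

\begin{proposition}
Let $v\in V\in\C$ be a homogeneous vector that is killed by all $E_j$ and on which $\Gamma$ acts by a character $\lambda$. Let $f$ be homogeneous with $f(v)=1$, and put $\sigma=\varphi_{f,v}$ and $\sigma E_i=\varphi_{fE_i,v}$. For $\pi=\pi_{\varnothing,\R}$, the operator $\pi(\sigma)$ is invertible, and
\[
\pi(\sigma E_i)\,\pi(\sigma)^{-1}x=\bigl(1-\lambda(K_iK_i'^{-1})\bigr)\,xE_i\qquad(x\in U^+).
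\]
\end{proposition}

\begin{proof}
Let $x\in U^+_\alpha$. Since $v$ is a highest weight vector, $\Lambda(x,y)v=\tau(x,y_1)S(y_2)v$. Applying $f$ gives $\pi(\sigma)x=\lambda(K'_\alpha)^{-1}x$. For $y\in U^-_{\alpha+\alpha_i}$, let $y'\ot K'_\alpha F_i$ be the component of $\Delta(y)$ with first leg of weight $\alpha$. Then $\tau(xE_i,y)=c_i\tau(x,y')$, and
\begin{align*}
f(E_i\Lambda(x,y)v)&=-\tau(x,y')\,f(E_iF_iK_i'^{-1}K_\alpha'^{-1}v)\\
&=\bigl(1-\lambda(K_iK_i'^{-1})\bigr)\lambda(K'_\alpha)^{-1}\tau(xE_i,y).\qedhere
\end{align*}
\end{proof}

For the $i$th fundamental weight of a Kac--Moody algebra the scalar is $1-q_i^2$, as in \cite{KOY}. The anti-involution of Section~\ref{ss:km} turns right multiplication into the left multiplication used there.

Three questions are not settled here. We have not classified the irreducible $\A_{X,Y}$-modules. For an imaginary root, $\pi_\rho$ is given by \eqref{pi}, but we have no closed formula like \eqref{osc}. Finally, apart from the cases in Section~\ref{s5}, we have not determined for which cuts the twist can be removed.

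\end{document}
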